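\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\M}{{\bf M}}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Widths of Sobolev balls on compact manifolds]
{Widths of Sobolev balls on compact manifolds: exact orders for all indices and a Weyl law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the order of the Kolmogorov, Gelfand and linear $n$-widths in $L_q$ of the unit ball of $W^r_p$ on an arbitrary compact Riemannian manifold, for all $1\le p,q\le\infty$ and every $r$ for which the embedding is compact. This includes the critical smoothness, where we determine the logarithmic factor. For the Bessel potential norm we also prove that the upper and lower limits of the normalized widths depend on the manifold only through its volume. The two limits coincide whenever approximation by eigenfunctions has the optimal order.
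\end{abstract}

\maketitle

\section{Introduction and the main results}

This paper has two aims. The first is to complete the table of orders of the $n$-widths of Sobolev balls on a smooth compact connected Riemannian manifold $\M$ without boundary. The second is to pass from orders to leading constants.

For a subset $H$ of a normed space $Y$, the Kolmogorov, Gelfand and linear widths are
\begin{gather*}
d_n(H,Y)=\inf_{E}\sup_{x\in H}\dist(x,E),\qquad
d^n(H,Y)=\inf_{Z}\sup_{x\in H\cap Z}\|x\|,\\
\delta_n(H,Y)=\inf_A\sup_{x\in H}\|x-Ax\|.
\end{gather*}
Here $E$ runs over subspaces of dimension $\le n$, $Z$ over closed subspaces of codimension $\le n$, and $A$ over bounded operators in $Y$ of rank $\le n$. The symbol $S_n$ denotes any of the three widths. Recall that $\delta_n\ge\max(d_n,d^n)$. We write $a_n\ll b_n$ if $a_n\le Cb_n$ for $n\ge2$, and $a_n\asymp b_n$ if also $b_n\ll a_n$. All functions are real, and $1/p+1/p'=1$.

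Let $s=\dim\M$, let $\mu$ be the Riemannian measure, and let $L_p=L_p(\M,\mu)$. Let $L$ be a second-order elliptic differential operator with smooth real coefficients which is self-adjoint and nonnegative in $L_2$, for instance the Laplace--Beltrami operator $\Delta$. We denote by $B^r_p$ the unit ball of the Sobolev space $W^r_p$ with the norm $\|f\|_p+\|L^{r/2}f\|_p$. Put
$$
\alpha=\frac rs,\qquad \beta=\frac rs-\frac1p+\frac1q .
$$
Throughout, $1\le p,q\le\infty$ and $\alpha>(1/p-1/q)_+$. This is the condition for $B^r_p$ to be relatively compact in $L_q$, and it implies $\beta>0$.

To each width we attach an \emph{improved range} of pairs $(p,q)$, and on it an index $u\in(2,\infty]$:
$$
\begin{array}{c|c|c}
\text{width}&\text{improved range}&u\\ \hline
d_n& q>\max(p,2)& q\\
d^n& p<\min(q,2)& p'\\
\delta_n& p<2<q&\min(q,p')
\end{array}
$$
All other pairs form the \emph{basic range} of that width. In the improved range we set
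$$
\theta=\min\Big\{1,\ \frac{1/p-1/q}{1/2-1/u}\Big\},
$$
and we call $r$ \emph{critical} if $\beta=\theta/u$.

\begin{thm}[Exact orders]\label{orders}
Let $\M$ and $L$ be arbitrary. In the basic range
$$
S_n(B^r_p,L_q)\asymp n^{-\alpha+(1/p-1/q)_+}.
$$
In the improved range
$$
S_n(B^r_p,L_q)\asymp
\begin{cases}
n^{-\beta-\theta(1/2-1/u)}&\text{if }\beta>\theta/u,\\
n^{-u\beta/2}&\text{if }\beta<\theta/u,\\
(n^{-1}\log n)^{\theta/2}&\text{if }\beta=\theta/u\text{ and }1<p<q<\infty,\\
n^{-1/2}\log n&\text{if }\beta=\theta/u,\text{ and }p=1\text{ or }q=\infty.
\end{cases}
$$
\end{thm}

For example, the critical cases for Kolmogorov widths occur when $2<q<\infty$, and they read
\begin{align*}
d_n(B^s_1,L_q)&\asymp n^{-1/2}\log n,\\
d_n(B^{s/p}_p,L_q)&\asymp (n^{-1}\log n)^{1/2},&& 1<p\le2,\\
d_n(B^{r}_p,L_q)&\asymp (n^{-1}\log n)^{r/s},&& 2<p<q,\quad \frac rs=\frac{1/p-1/q}{1-2/q}.
\end{align*}
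Our proof also covers the Besov balls $B^r_{p,\tau}$ defined in section 2. Put $\bar p=\max(p,2)$.

\begin{thm}[Besov balls]\label{besov}
Let $1\le\tau\le\infty$. Then $d_n(B^r_{p,\tau},L_q)\asymp d_n(B^r_p,L_q)$, except possibly when $q>\bar p$ and $r$ is critical. In that case
$$
d_n(B^r_{p,\tau},L_q)\asymp (n^{-1}\log n)^{\theta/2}(\log n)^{(1/\bar p-1/\tau)_+}.
$$
\end{thm}

A leading constant depends on the choice of norm. For the next theorem we use the ball
$$
H^r_p=\{f:\ \|(1+L)^{r/2}f\|_p\le1\},
$$
whose norm is equivalent to that of $W^r_p$. Let $\rho(n)$ be the order given by Theorem \ref{orders}.

\begin{thm}[Weyl law]\label{weyl}
Let $L=\Delta$. There are constants $0<C^-\le C^+<\infty$, depending only on $p,q,r,s$ and the type of width, such that on every $\M$
$$
\liminf_{n\to\infty}\frac{S_n(H^r_p,L_q)}{\rho(n)}=C^-\mu(\M)^\beta,\qquad
\limsup_{n\to\infty}\frac{S_n(H^r_p,L_q)}{\rho(n)}=C^+\mu(\M)^\beta .
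$$
In the basic range $C^-=C^+$, so that
$$
S_n(H^r_p,L_q)\sim C^+\mu(\M)^{\beta}\,n^{-\alpha+(1/p-1/q)_+}.
$$
\end{thm}

For $p=q=2$ this is Weyl's formula for the eigenvalues. We do not know whether $C^-=C^+$ in the improved range, and we do not compute the constants.

Geller and Pesenson \cite{GP} proved the basic upper estimate for $d_n$ and $\delta_n$ on every $\M$. They obtained exact orders on homogeneous manifolds, assuming $r$ large in the improved range. This extended the results of \cite{BKLT}, \cite{BD} for symmetric spaces of rank one. Kashin asked whether homogeneity can be dropped. Pesenson \cite{Pes} gave a partial answer: he proved lower bounds on every $\M$, and thereby settled the basic range for $d_n$ and $\delta_n$. The noncritical exponents in Theorem \ref{orders} are the Euclidean ones, due to Kashin \cite{Ka1}, \cite{Ka2}, Kulanin \cite{Kul} and others. See Vyb\'iral \cite{Vyb}, from whose results they could also be obtained by localization.

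Less was known at the critical smoothness. Kulanin \cite{Kul} found the power of $n$, and Romanyuk \cite{Rom} studied critical indices for periodic Besov classes. On an interval, Malykhin found the order of $d_n(B^1_{1,\tau},L_q)$ in \cite{Mal1} and that of $d_n(W^1_1,L_q)$ in \cite{Mal2}. By embeddings, \cite{Mal1} also gives the Kolmogorov widths for $s=1$, $1<p\le2$. Recently Guo \cite{Guo} determined the critical approximation numbers of embeddings between two Besov spaces. For $1<p<2<q<\infty$ and $q\ne p'$, his theorem and the standard inclusions place the exponent of $\log n$ for Sobolev balls between $1/u$ and $1/2$. Theorem \ref{orders} shows that it equals $1/2$. We have not found in the literature the critical order for $2<p<q$ in any dimension, nor that for $B^s_1$ when $s>1$. Nor have we found an analogue of Theorem \ref{weyl} for general $p,q$ and $s>1$. The corresponding question for Euclidean domains was raised by Novak \cite[Remark 12]{Nov}.

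The upper estimates of section 3 use Maiorov's discretization \cite{Mai}, the kernel estimates of \cite{GP}, and a pointwise splitting in the manner of Hedberg \cite{Hed}. The lower bounds of section 4 use duality and averaging, a method of Gluskin \cite{Gl1}. The idea of controlling all dyadic levels at once is Malykhin's, and Lemma \ref{trace} is a spectral version of his argument in \cite{Mal2}. Theorem \ref{weyl} is proved in section 5. There we use the asymptotic functionals and the piecewise polynomial approximation of Birman and Solomyak \cite{BS}. The scheme of subadditivity on a cube, followed by cutting $\M$ into almost Euclidean pieces, is familiar from other Weyl laws such as \cite{LMN}.

\section{Kernels and discretization on general compact manifolds}

Let $u_1,u_2,\dots$ be an orthonormal basis of eigenfunctions of $L$, with eigenvalues $\lambda_1\le\lambda_2\le\cdots$. By Weyl's formula, $1+\lambda_l\asymp l^{2/s}$. We need the following case of \cite[Theorem 2.1]{GP}.

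\begin{thm}[Near-diagonal localization]\label{loc}
Let $F$ be smooth on $[0,\infty)$ and supported in $[0,a]$. For $0<t\le1$ the kernel $K_t$ of $F(t^2L)$ satisfies
$$
|K_t(x,y)|+t|\nabla_xK_t(x,y)|\le Ct^{-s}\big(1+d(x,y)/t\big)^{-s-2}.
$$
\end{thm}

By the closed graph theorem, $C$ is uniform when $F$ ranges over a bounded subset of $C^\infty$ with $a$ fixed. Integration and Young's inequality give
\begin{equation}\label{young}
\|K_t(\cdot,y)\|_{p}\le Ct^{-s/p'},\qquad \|F(t^2L)\|_{L_p\to L_q}\le Ct^{-s(1/p-1/q)_+}.
\end{equation}

Fix a smooth $\eta$ with $0\le\eta\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $j\ge0$ put
$$
N_j=2^{js},\quad Q_j=\eta(4^{-j}L),\quad \Phi_j=Q_j-Q_{j-1},\quad \Psi_j=\Phi_{j-1}+\Phi_j+\Phi_{j+1},
$$
where operators with a negative index are zero. Then $\Psi_j\Phi_j=Q_{j+1}\Phi_j=\Phi_j$. The Besov space $\mathcal B^r_{p,\tau}$ has the norm
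$$
\|f\|_{r,p,\tau}=\big\|\big(N_j^\alpha\|\Phi_jf\|_p\big)_{j\ge0}\big\|_{\ell_\tau},
$$
and $B^r_{p,\tau}$ is its unit ball.

Let $T=(1+L)^{-r/2}$. Suppose that $F(\lambda)+1$ is either $(\lambda/(1+\lambda))^{r/2}$ or $(1+\lambda)^{r/2}/(1+\lambda^{r/2})$. By \eqref{young}, the norms $\|F(L)\Phi_j\|_{L_p\to L_p}$ decay geometrically, so $F(L)$ is bounded on $L_p$. Hence $\|T^{-1}f\|_p$ is an equivalent norm on $W^r_p$, also for $p=1,\infty$.

We use the Littlewood--Paley inequality
$$
\Big\|\Big(\sum|\Phi_jg|^2\Big)^{1/2}\Big\|_p\le C\|g\|_p,\qquad 1<p<\infty
$$
(see \cite{SS}; it also follows from Theorem \ref{loc} by Calder\'on--Zygmund theory). Put $\tau(p)=\bar p$ for $p>1$, and $\tau(1)=\infty$. Then
\begin{equation}\label{LP1}
\big\|(\|\Phi_jg\|_p)_j\big\|_{\ell_{\tau(p)}}\le C\|g\|_p,\qquad\text{and so}\qquad
\mathcal B^r_{p,1}\subset W^r_p\subset\mathcal B^r_{p,\tau(p)}.
\end{equation}
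For $p=1,\infty$ this needs only \eqref{young}. By duality, for $2\le q<\infty$,
\begin{equation}\label{LP2}
\Big\|\sum\Psi_jh_j\Big\|_q\le C\Big\|\Big(\sum|h_j|^2\Big)^{1/2}\Big\|_q\le C\Big(\sum\|h_j\|_q^2\Big)^{1/2}.
\end{equation}

For an operator $A:X\to Y$, let $d_n(A)$ be the Kolmogorov width of the image of the unit ball. Let $d^n(A)$ be the infimum of $\|A|_Z\|$ over closed subspaces $Z\subset X$ of codimension $\le n$. Let $\delta_n(A)$ be the distance from $A$ to the operators of rank $\le n$. These numbers satisfy
$$
S_{n+m}(A+B)\le S_n(A)+S_m(B),\qquad S_n(UAV)\le\|U\|S_n(A)\|V\|.
$$
We write $T_{p,q}$ for $T:L_p\to L_q$.

\begin{lem}\label{dual}
One has $S_n(H^r_p,L_q)=S_n(T_{p,q})$ and $d^n(T_{p,q})=d_n(T_{q',p'})$.
\end{lem}

\begin{proof}
Let $G_t=e^{-tL}$. By the maximum principle, $G_t$ has norm at most $e^{ct}$ on every $L_p$. Since $\sum_j\|T\Phi_j\|_{L_p\to L_q}<\infty$ and each $\Phi_j$ has finite rank, $TG_t\to T$ in the norm of operators $L_p\to L_q$ as $t\to0$.

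The first identity is the definition for $d_n$. For $d^n$ and $\delta_n$ the inequality $\ge$ follows by composing with $T$. For the converse, note that $G_tT^{-1}$ has a smooth kernel. Given an operator $A$ of rank $\le n$, or functionals $\ell_1,\dots,\ell_n$ on $L_p$, use $AG_tT^{-1}$ or $\ell_iG_tT^{-1}$ on $L_q$, and let $t\to0$.

The same smoothing shows that in $d^n(T_{p,q})$ the functionals may be taken to be smooth functions, and in $d_n(T_{q',p'})$ the subspace may be taken in $C^\infty$. For a finite-dimensional $V\subset C^\infty$, the Hahn--Banach theorem gives
$$
\sup\{\|Tg\|_q:\ \|g\|_p\le1,\ g\perp V\}=\sup_{\|h\|_{q'}\le1}\dist_{L_{p'}}(Th,V).
$$
This proves the second identity.
\end{proof}

The next lemma replaces the cubature formulas of \cite{GP}. It requires no information on products of eigenfunctions. We denote by $b^m_p$ the unit ball of $\ell^m_p$.

\begin{lem}\label{disc}
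There are integers $m_j\asymp N_j$ and linear maps $U_j,V_j$ such that $V_jU_j\Phi_j=\Phi_j$ and, for all $p,q$,
$$
\|U_j\|_{L_p\to\ell_p^{m_j}}\le CN_j^{1/p},\qquad \|V_j\|_{\ell_q^{m_j}\to L_q}\le CN_j^{-1/q}.
$$
\end{lem}

\begin{proof}
Partition $\M$ into the Voronoi cells $\Omega_1,\dots,\Omega_{m_j}$ of a maximal $\varepsilon2^{-j}$-separated set. Each has measure $\asymp\varepsilon^sN_j^{-1}$. Let $\mathcal E$ be the operator of averaging over the cells. By the gradient bound in Theorem \ref{loc}, the kernel of $D=(I-\mathcal E)Q_{j+1}$ is at most $C\varepsilon N_j(1+2^jd(x,y))^{-s-2}$ in modulus. Fix $\varepsilon$, independently of $j$, so that $\|D\|\le1/2$ on all $L_p$. If $Q_{j+1}f=f$, then $(I-D)f=\mathcal Ef$. So we may let $U_jf$ be the vector of cell averages of $f$, and put $V_ja=(I-D)^{-1}\sum a_i\chi_{\Omega_i}$.
\end{proof}

\section{The upper estimates}

In this section $S_n$ is $d_n$ or $\delta_n$. We quote the finite-dimensional estimates of Kashin \cite{Ka1}, Gluskin \cite{Gl2} and Garnaev--Gluskin \cite{GG}; see also \cite[Chapter 14]{LGM} and \cite{Vyb}.

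\begin{thm}\label{fin}
In the improved range, for $1\le k\le m$,
$$
S_k(b^m_p,\ell^m_q)\le
\begin{cases}
C(m^{1/u}k^{-1/2})^\theta&\text{if }u<\infty,\\
C(k^{-1}\log(em/k))^{\theta/2}&\text{if }u=\infty.
\end{cases}
$$
\end{thm}

For $\delta_k$ the second line concerns only $(p,q)=(1,\infty)$, where $\delta_k=d_k$.

\begin{thm}\label{upper}
Let $\iota:\mathcal B^r_{p,\tau}\to L_q$ be the embedding. In the basic range, and for noncritical $r$ in the improved range, $S_n(\iota)\ll\rho(n)$. For critical $r$,
\begin{align*}
d_n(\iota)&\ll(n^{-1}\log n)^{\theta/2}(\log n)^{(1/\bar p-1/\tau)_+},\\
\delta_n(\iota)&\ll(n^{-1}\log n)^{1/2}(\log n)^{(1/\sigma-1/\tau)_+},
\end{align*}
where $\sigma=2$ if $q<\infty$ and $\sigma=1$ if $q=\infty$. In particular, for $\tau=\tau(p)$ one always has $S_n(\iota)\ll\rho(n)$.
\end{thm}

\begin{proof}
It suffices to use dimension $O(n)$. Let $f\in B^r_{p,\tau}$ and $a_j=N_j^\alpha\|\Phi_jf\|_p\le1$. Given integers $n_j\ge0$, put
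$$
e_j=N_j^{-\beta}S_{n_j}(b_p^{m_j},\ell_q^{m_j}).
$$
Approximate $U_j\Phi_jf$ by a nearly optimal method of dimension $n_j$, apply $\Psi_jV_j$, and sum over $j$. The result lies in a fixed space of dimension at most $\sum n_j$, and it is linear in $f$ when $S_n=\delta_n$. By Lemma \ref{disc} the error is
\begin{equation}\label{err}
\sum_j\Psi_jh_j,\qquad\text{where }\|h_j\|_q\le Ce_ja_j.
\end{equation}
Define $J$ by $N_J\le n<N_{J+1}$. For $j\le J$ we always take $n_j=m_j$, so that $e_j=0$. If $n_j=0$, then $e_j\le CN_j^{-\alpha+(1/p-1/q)_+}$. Taking $n_j=0$ for all $j>J$ gives the basic estimate.

Now let $(p,q)$ be in the improved range, and let $\varepsilon>0$ be small. If $u<\infty$, define $J_1$ by $N_{J_1}\le n^{u/2}<N_{J_1+1}$.

(1) Suppose $\beta>\theta/u$. For $j>J$ put $x_j=n2^{-\varepsilon(j-J)}$ and $n_j=\lfloor x_j\rfloor$. Theorem \ref{fin} gives
$$
e_j\le CN_j^{-\beta}(N_j^{1/u}x_j^{-1/2})^\theta(N_j/x_j)^\varepsilon,
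$$
and this holds trivially if $x_j<1$. These bounds decrease geometrically, so $\sum e_j\ll n^{-\beta+\theta/u-\theta/2}$.

(2) Suppose $\beta<\theta/u$. Put $n_j=\lceil n2^{-\varepsilon(J_1-j)}\rceil$ for $J<j\le J_1$, and $n_j=0$ for $j>J_1$. The bounds for $e_j$ increase geometrically up to $J_1$ and decrease geometrically afterwards. Hence $\sum e_j\ll n^{-u\beta/2}$.

(3) Suppose $\beta=\theta/u$ and $\theta=1$. Let $\nu=J_1-J\asymp\log n$. Put $n_j=\lceil n/\nu\rceil$ for $J<j\le J_1$, and $n_j=0$ for $j>J_1$. The levels $j>J_1$ contribute $O(n^{-1/2})$. On the middle levels $e_j\le C(\nu/n)^{1/2}$. By \eqref{LP2}, or by the triangle inequality if $q=\infty$, their contribution to \eqref{err} is at most
$$
C(\nu/n)^{1/2}\Big(\sum_{J<j\le J_1}a_j^\sigma\Big)^{1/\sigma}\le C(\nu/n)^{1/2}\nu^{(1/\sigma-1/\tau)_+}.
$$
For $d_n$ we have $\sigma=\bar p=2$ in this case.

(4) Suppose $\beta=\theta/u$ and $\theta<1$. Then $S_n=d_n$, $2<p<q<\infty$, and
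$$
\alpha=\frac\theta2,\qquad \frac1p=\frac\theta2+\frac{1-\theta}q.
$$
The levels $j>J_1$ contribute $O(n^{-\theta/2})$, so it remains to approximate $\sum f_j$, where $f_j=\Phi_jf$ and $J<j\le J_1$. For these $j$ we have $(\sum a_j^p)^{1/p}\le\nu^{(1/p-1/\tau)_+}$. By homogeneity it suffices to obtain the error $CA^{-\theta/2}$, with $A=n/\nu$, when $\sum a_j^p\le1$.

The function $F=\max_jN_j^{\theta/2}|f_j|$ then satisfies $\|F\|_p\le1$. Put $Z=AF^{(p-2)/(1-\theta)}$. Write $f_j=g_j+h_j$, where $g_j(x)=f_j(x)$ if $N_j\le Z(x)$ and $g_j(x)=0$ otherwise. Summing geometric series at each point where $F>0$, we get
\begin{gather*}
\sum N_j|g_j|^2\le CF^2Z^{1-\theta}=CA^{1-\theta}F^p,\\
\sum|h_j|\le CFZ^{-\theta/2}=CA^{-\theta/2}F^{p/q}.
\end{gather*}
Now $\sum f_j=\sum\Psi_jg_j+\sum\Psi_jh_j$. By \eqref{LP2}, the second sum has $L_q$ norm at most $CA^{-\theta/2}$. The first has norm at most $CA^{(1-\theta)/2}$ in $\mathcal B^{s/2}_{2,2}$. By case (3) with $p=\tau=2$, it lies within $CA^{(1-\theta)/2}A^{-1/2}=CA^{-\theta/2}$ of a fixed space of dimension $O(n)$. This completes the proof.
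\end{proof}

\section{Lower bounds on general manifolds}

Near any point of $\M$ there is a \emph{volume-preserving} chart, that is, one in which $\mu$ is Lebesgue measure. To obtain it, replace the first coordinate by a primitive of the density. Fix such a chart and an integer $\ell>r/2$. Let $\psi^0$ be a compactly supported function of class $C^{2\ell}$ on $\R^s$ such that the functions $2^{js/2}\psi^0(2^jx-i)$, $j\in\mathbb Z$, $i\in\mathbb Z^s$, are orthonormal. A tensor product of Daubechies wavelets \cite{Dau} will do. For every large $j$, choose a family $\Lambda_j$ of these functions of level $j$, with disjoint supports inside the chart and $cN_j\le|\Lambda_j|\le N_j$.

If $f=\sum_{\psi\in\Lambda_j}a_\psi\psi$, then
\begin{equation}\label{wav}
\|f\|_p\asymp N_j^{1/2-1/p}\|a\|_{\ell_p},\qquad \|L^\ell f\|_p\le C4^{j\ell}\|f\|_p .
\end{equation}
By \eqref{young} it follows that $\|\Phi_if\|_p\le C\min(1,4^{\ell(j-i)})\|f\|_p$. Since $0<r<2\ell$, we obtain, for $f_j\in\operatorname{span}\Lambda_j$,
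\begin{equation}\label{synth}
\Big\|\sum f_j\Big\|_{r,p,\tau}\le C\big\|(N_j^\alpha\|f_j\|_p)_j\big\|_{\ell_\tau}.
\end{equation}

In the next two lemmas $q>\bar p$, and $u,\theta$ refer to $d_n$. We let $E\subset L_q$ be a subspace of dimension $\le n$, and $P$ the orthogonal projection of $L_2$ onto $E$. We shall use that
\begin{equation}\label{test}
\langle x,z\rangle\le\dist_{L_q}(x,E)\,\|z\|_{q'}\qquad\text{whenever }z\perp E .
\end{equation}

\begin{lem}\label{low}
Let $\mathcal J$ be a set of $\nu$ levels and $t>0$. Define $\kappa_j$ by $\kappa_j^{1/2-1/q}=t^{1/2}N_j^{-1/q}$. Suppose that for $j\in\mathcal J$
$$
\sum_{\psi\in\Lambda_j}\|P\psi\|_2^2\le t\le\frac{|\Lambda_j|}2,\qquad \kappa_j\ge\nu .
$$
Then
$$
\sup_{f\in B^r_{p,\tau}}\dist_{L_q}(f,E)\ge c\,\nu^{1/\bar p-1/\tau}\min_{j\in\mathcal J}N_j^{-\beta}(N_j^{1/q}t^{-1/2})^\theta .
$$
\end{lem}

\begin{proof}
Put $k_j=\lfloor\kappa_j/\nu\rfloor$ if $p>2$, and $k_j=1$ if $p\le2$. Since $N_j\ge t$, we have $k_j\le\kappa_j\le t\le|\Lambda_j|$. Take the $k_j$ elements of $\Lambda_j$ with the smallest $\|P\psi\|_2$. Averaging over signs gives a signed sum $f_j$ of them with
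$$
\|Pf_j\|_2^2\le k_jt/|\Lambda_j|\le k_j/2,\qquad\text{so that}\qquad \langle f_j,(I-P)f_j\rangle\ge k_j/2 .
$$
Put $x_j=N_j^{-\alpha}f_j/\|f_j\|_p$ and $z_j=(N_j/(k_jt))^{1/2}f_j$. By \eqref{wav},
$$
\|Pz_j\|_2\le C,\qquad \|z_j\|_{q'}\le C(k_j/\kappa_j)^{1/2-1/q}\le C\nu^{1/q-1/2}.
$$
Since $1/2-1/\bar p=(1-\theta)(1/2-1/q)$, we also have
\begin{align*}
\langle x_j,(I-P)z_j\rangle&\ge c\,k_j^{1/2-1/p}N_j^{1/q-\beta}t^{-1/2}\\
&\ge c\,\nu^{1/\bar p-1/2}N_j^{-\beta}(N_j^{1/q}t^{-1/2})^\theta .
\end{align*}
Let $\epsilon_j$ be independent random signs, and put $x=\sum\epsilon_jx_j$ and $z=(I-P)\sum\epsilon_jz_j$. Then $\|x\|_{r,p,\tau}\le C\nu^{1/\tau}$ by \eqref{synth}, and
$$
\mathbb E\langle x,z\rangle=\sum\langle x_j,(I-P)z_j\rangle.
$$
As $q'<2$,
$$
\mathbb E\|z\|_{q'}\le\Big(\sum\|z_j\|_{q'}^{q'}\Big)^{1/q'}+C\Big(\sum\|Pz_j\|_2^2\Big)^{1/2}\le C\nu^{1/2}.
$$
Taking expectations in \eqref{test} proves the lemma.
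\end{proof}

\begin{lem}\label{trace}
If $2<q<\infty$, then $d_n(B^s_1,L_q)\gg n^{-1/2}\log n$.
\end{lem}

\begin{proof}
Here $T=(1+L)^{-s/2}$. Choose $j$ with $N_j\asymp n^{q/2}$, and let $k_y(x)$ be the kernel of $Q_j$. By \eqref{young}, $\|k_y\|_1\le C$ and $\|k_y\|_{q'}\le C\sqrt n$. Put $x_y=Tk_y\in CB^s_1$ and $z_y=(I-P)k_y$. Since $\int\|Pk_y\|_2^2\,d\mu(y)=\operatorname{tr}(PQ_j^2)\le n$, we get
$$
\int\|z_y\|_{q'}\,d\mu(y)\le C\sqrt n .
$$
On the other hand, $0\le\|Pu_l\|_2^2\le1$ and $\sum_l\|Pu_l\|_2^2\le n$. Therefore, for large $n$,
\begin{align*}
\int\langle x_y,z_y\rangle\,d\mu(y)&=\sum_l\eta(4^{-j}\lambda_l)^2(1+\lambda_l)^{-s/2}\big(1-\|Pu_l\|_2^2\big)\\
&\ge c\sum_{l\le cn^{q/2}}\frac{1-\|Pu_l\|_2^2}{l}\ \ge\ c\sum_{n<l\le cn^{q/2}}\frac1l\ \gg\ \log n .
\end{align*}
It remains to integrate \eqref{test} in $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{besov}]
We show that $d_n(B^r_{p,\tau},L_q)$ has the order $\rho(n)$ in the noncritical cases, and the stated order in the critical case. Theorem \ref{upper} gives the upper estimates. For the lower bounds we may assume $n$ large.

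In the basic range, take $2n$ functions from a family $\Lambda_j$ with $N_j\asymp n$. Their supports are disjoint, so the orthogonal projection onto their span is bounded on $L_q$, uniformly in $n$. By \eqref{wav} and \eqref{synth},
$$
d_n(B^r_{p,\tau},L_q)\gg n^{-\beta}d_n(b_p^{2n},\ell_q^{2n}).
$$
The last width equals $n^{1/q-1/p}$ if $q\le p$. If $p\le q\le2$, it is at least $d_n(b_1^{2n},\ell_2^{2n})=2^{-1/2}$. See \cite[Chapter 13]{LGM} for both facts.

In the improved range we apply Lemma \ref{low}. By Bessel's inequality,
\begin{equation}\label{bessel}
\sum_j\sum_{\psi\in\Lambda_j}\|P\psi\|_2^2\le n .
\end{equation}
If $\beta>\theta/q$, take $\nu=1$, $t=n$ and the first level with $|\Lambda_j|\ge2n$. If $\beta<\theta/q$, take $\nu=1$, $t=n$ and the last level with $N_j\le n^{q/2}$. In both cases the lemma gives the order $\rho(n)$.

If $\beta=\theta/q$, consider the levels with $|\Lambda_j|\ge2n$ and $N_j\le n^{(q+2)/4}$. Their number is $m\asymp\log n$. By \eqref{bessel}, at least half of them satisfy the first hypothesis of the lemma with $t=2n/m$. On these levels $\kappa_j$ exceeds a fixed positive power of $n$. Applying the lemma with $\nu=1$ and with $\nu=\lceil m/2\rceil$ gives the lower bound $c\,t^{-\theta/2}m^{(1/\bar p-1/\tau)_+}$, as required.

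Finally, by \eqref{LP1}, $d_n(B^r_p,L_q)\asymp\rho(n)$ in the noncritical cases as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orders}]
The upper estimates for $d_n$ and $\delta_n$ follow from Theorem \ref{upper}, \eqref{LP1} and Lemma \ref{dual}. The lower bounds for $d_n$ follow from the preceding proof with $\tau=1$, except when $p=1$ and $r$ is critical. That case is Lemma \ref{trace}.

The substitution $(p,q)\mapsto(q',p')$ preserves $\beta$. It carries the improved range of $d^n$ to that of $d_n$, with the same $u$ and $\theta$. So Lemma \ref{dual} gives the result for $d^n$.

The lower bounds for $\delta_n$ follow from $\delta_n\ge\max(d_n,d^n)$. Indeed, a pair which is basic for $\delta_n$ is basic for $d_n$ or for $d^n$. If $p<2<q$, the asserted order of $\delta_n$ is that of $d_n$ when $q\le p'$, and that of $d^n$ when $q\ge p'$.
\end{proof}

\section{The Weyl law}

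From now on $L=\Delta$. By Lemma \ref{dual} it suffices to study $S_n(T_{p,q})$, where $S_n$ is $d_n$ or $\delta_n$. All operators in this section act from $L_p$ to $L_q$, unless stated otherwise. The order $\rho(n)$ is $n^{-\gamma}$, for some $\gamma>0$, times a nonnegative power of $\log n$. We set $\rho(0)=\rho(1)=1$ and
$$
D^+(A)=\limsup_{n\to\infty}S_n(A)/\rho(n),\qquad D^-(A)=\liminf_{n\to\infty}S_n(A)/\rho(n).
$$
Splitting the dimension in the ratio $\lambda:(1-\lambda)$ gives
$$
D^\pm(A+B)\le\lambda^{-\gamma}D^\pm(A)+(1-\lambda)^{-\gamma}D^+(B).
$$
Minimizing over $\lambda$, we find that, with $w=1/(1+\gamma)$,
\begin{equation}\label{pert}
\big|D^\pm(A)^w-D^\pm(B)^w\big|\le D^+(A-B)^w
\end{equation}
whenever these numbers are finite.

By Seeley's theorem \cite{See}, $T$ is a classical pseudodifferential operator of order $-r$ whose principal symbol is the Riemannian length of $\xi$ to the power $-r$. Operators of lower order are negligible. Indeed, an operator of order $-r-1$ on $\M$ has the form $TB$ with $B$ of order $-1$. Operators of negative order are bounded on every $L_p$, so $BQ_j\to B$ in norm on $L_p$. As $BQ_j$ has finite rank,
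\begin{equation}\label{lower}
D^+(TB)\le D^+(T)\,\|B-BQ_j\|\to0 .
\end{equation}
In particular, $D^+=0$ for operators with smooth kernels.

Call an operator $A$ on $\R^s$ \emph{admissible} if it is a classical pseudodifferential operator of order $-r$ with real kernel, whose principal symbol $a(x,\xi)$ is real and even in $\xi$. For a compact set $K$, with Lebesgue measure $|K|$, put
$$
A_K=\chi_KA\chi_K,\qquad [A]_K=\sup_{x\in K}\|a(x,\cdot)\|_{C^N(S^{s-1})}.
$$
Here $N$ is a large integer depending only on $p,q,r,s$. We shall use two operations.

\emph{Dilation.} Let $A^{(t)}$ have the kernel $t^{r-s}A(x/t,y/t)$. Its principal symbol is $a(x/t,\xi)$, and
\begin{equation}\label{dil}
S_n\big(A^{(t)}_{tK}\big)=t^{s\beta}S_n(A_K).
\end{equation}

\emph{Rearrangement.} Let $K$ be the union of disjoint compact sets $K_1,\dots,K_m$. Kernels are smooth off the diagonal, so \eqref{pert} and \eqref{lower} give
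\begin{equation}\label{split}
D^\pm(A_K)=D^\pm\Big(\bigoplus A_{K_i}\Big).
\end{equation}
The same holds for $T$ on $\M$. Conversely, a direct sum $\bigoplus(A_i)_{K_i}$ of admissible operators equals $A_K$ for the admissible operator $A=\sum\varphi_iA_i\varphi_i$. Here the $\varphi_i$ are smooth cutoffs with disjoint supports, equal to $1$ near $K_i$. Thus disjoint pieces may be translated independently to other disjoint positions without changing $D^\pm$ or $[A]_K$.

\begin{lem}\label{small}
For an admissible $A$ and compact sets $\omega,K\subset\R^s$,
$$
D^+(\chi_\omega A\chi_K)+D^+(\chi_KA\chi_\omega)\le C[A]_\omega|\omega|^\beta,
$$
where $C$ depends only on $p,q,r,s$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{cube}
D^+(A_K)\le C[A]_K|I|^\beta\qquad\text{if $K$ lies in a cube $I$.}
\end{equation}
By \eqref{dil} we may take $I=[0,1]^s$. After cutting off, we regard $A$ as an operator on the flat torus $\R^s/3\mathbb Z^s$.

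Let $Y_1,Y_2,\dots$ be an orthonormal basis of real even spherical harmonics, ordered by degree. Let $M_k$ be the Fourier multiplier with symbol $Y_k(\xi/|\xi|)|\xi|^{-r}$, taken to be $0$ at $\xi=0$. The convolution kernel of $M_k\Psi_j$ has $L_1$ norm at most $Ck^cN_j^{-\alpha}$, with $c=c(s)$. By \eqref{LP1}, $M_k$ maps $L_p$ to $\mathcal B^r_{p,\tau(p)}$ with norm at most $Ck^c$. Theorem \ref{upper} on the torus now gives $S_n(M_k)\le Ck^c\rho(n)$ for all $n\ge0$.

Expand $a(x,\xi)=\sum b_k(x)Y_k(\xi/|\xi|)|\xi|^{-r}$, and put $A'=\sum b_kM_k$. If $N$ is large enough, then
\begin{align*}
S_n(A'_K)&\le\sum_k\sup_K|b_k|\,S_{\lfloor n/(2k^2)\rfloor}(M_k)\\
&\le C\rho(n)\sum_kk^{c+2\gamma}\sup_K|b_k|\le C[A]_K\,\rho(n).
\end{align*}
Since $A-A'$ has order $-r-1$, \eqref{cube} follows from \eqref{pert} and \eqref{lower}.

Now take the closed cubes of a grid of side $h$ which meet $\omega$. Divide them into $3^s$ families so that in each family the concentric cubes of side $2h$ are disjoint. Partition $\omega$ accordingly. Consider a family of $m$ cubes, the corresponding part $\omega'$ of $\omega$, and the union $\Omega$ of the doubled cubes. Up to an operator with $D^+=0$ we have $\chi_{\omega'}A\chi_K=\chi_{\omega'}A_\Omega\chi_K$, and similarly with $\omega'$ and $K$ interchanged.

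The doubled cubes can be rearranged disjointly inside a cube of volume $Cmh^s$. So \eqref{cube} gives $D^+(A_\Omega)\le C[A]_\Omega(mh^s)^\beta$. Since $\omega$ is compact, $\limsup mh^s\le|\omega|$ and $\limsup[A]_\Omega\le[A]_\omega$ as $h\to0$. Adding the $3^s$ parts by \eqref{pert} proves the lemma.
\end{proof}

Using a finite volume-preserving atlas, we deduce that for compact $\omega\subset\M$
\begin{equation}\label{smallM}
D^+(\chi_\omega T)+D^+(T\chi_\omega)\le C_\M\,\mu(\omega)^\beta .
\end{equation}

Our model operator $R$ is convolution with the Riesz kernel $\mathcal R$, whose Fourier transform equals $|\xi|^{-r}$ away from the origin. Thus $\mathcal R(x)=c|x|^{r-s}$, except that $\mathcal R(x)=c|x|^{r-s}\log|x|$ when $r-s\in\{0,2,4,\dots\}$. The operator $R$ is admissible. The kernel of $R^{(t)}-R$ is either zero or a polynomial of degree $r-s$, so its rank is at most a constant $c_0$. Put
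$$
I_1=[0,1]^s,\qquad C^\pm=D^\pm(R_{I_1}).
$$
By \eqref{dil}, $D^\pm(R_I)=C^\pm|I|^\beta$ for every cube $I$ with sides parallel to the axes.

\begin{lem}\label{volume}
$D^\pm(T)=C^\pm\mu(\M)^\beta$.
\end{lem}

\begin{proof}
Let $v=\mu(\M)$, let $I$ be a cube of volume $v$, and let $\varepsilon>0$ be small. Every point of $\M$ has a volume-preserving chart in which the metric is Euclidean at that point. Hence $[T-R]\le\varepsilon$ on a small coordinate ball around it. Finitely many such balls cover $\M$. Removing from each ball the closures of the preceding ones, we get disjoint open sets of total measure $v$.

For small $h$, these open sets contain disjoint closed coordinate cubes $K_1,\dots,K_m$ of side $h$, with
$$
v-2\varepsilon\le mh^s\le v-\varepsilon .
$$
For small $h$, the cube $I$ also contains $m$ disjoint closed cubes $K'_i$ of side $h$. Put $K=\bigcup K_i$ and $K'=\bigcup K_i'$. The closures of $\M\setminus K$ and $I\setminus K'$ have measure at most $2\varepsilon$. By \eqref{smallM} and Lemma \ref{small},
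$$
D^+(T-T_K)\le C\varepsilon^\beta,\qquad D^+(R_I-R_{K'})\le C\varepsilon^\beta .
$$
Identify $K_i$ with $K_i'$ by the chart and a translation. This is an isometry on every $L_p$. It turns $\bigoplus T_{K_i}-\bigoplus R_{K'_i}$ into $A_{K'}$, where $A$ is admissible and $[A]_{K'}\le\varepsilon$. By \eqref{cube}, $D^+(A_{K'})\le C\varepsilon$. Now \eqref{pert} and \eqref{split} give
$$
|D^\pm(T)^w-D^\pm(R_I)^w|\le C(\varepsilon^{\beta w}+\varepsilon^w),
$$
with $C$ independent of $\varepsilon$. Let $\varepsilon\to0$.
\end{proof}

It remains to show that $C^+=C^-$ in the basic range. There
$$
\rho(n)=n^{-\gamma},\qquad \gamma=\alpha-(1/p-1/q)_+=\beta-b,\qquad b=(1/q-1/p)_+ .
$$
For an integer $\ell\ge1$, tile $\ell I_1$ by $m=\ell^s$ unit cubes. Write
$$
R_{\ell I_1}=R'_\ell+F_\ell,
$$
where $R'_\ell$ is the direct sum of the restrictions of $R$ to these cubes. The kernel of $F_\ell$ is $\mathcal R(x-y)$ when $x$ and $y$ lie in different unit cubes, and zero otherwise. We need an estimate for $F_\ell$ which is uniform in $\ell$.

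\begin{lem}\label{off}
For every $\varepsilon>0$ there is an $n_0$ such that, for all $n\ge n_0$ and all $\ell$,
$$
\delta_{\lfloor\varepsilon mn\rfloor}(F_\ell)\le\varepsilon m^bn^{-\gamma}.
$$
\end{lem}

\begin{proof}
Fix an integer $d>r$. For a cube $I$ of side $h$, let $\pi_I$ be the orthogonal projection of $L_2(I)$ onto the polynomials of degree $<d$, extended to $L_1(I)$. Put
$$
W(z)=\begin{cases}1+|\mathcal R(z)|,&|z|\le2\sqrt s,\\ |z|^{r-s-d},&|z|>2\sqrt s,\end{cases}
\qquad W_h(z)=h^{r-s}W(z/h).
$$
For $x\in I$ and $y\in\R^s$ we have
\begin{equation}\label{taylor}
\big|\mathcal R(x-y)-\big(\pi_I\mathcal R(\cdot-y)\big)(x)\big|\le CW_h(x-y).
\end{equation}
Indeed, $\mathcal R$ is homogeneous modulo polynomials of degree $<d$, so we may take $h=1$. For $|x-y|\le2\sqrt s$, use the boundedness of $\pi_I:L_1(I)\to L_\infty(I)$. For $|x-y|>2\sqrt s$, use Taylor's formula as well.

Let $1/a=1-(1/p-1/q)_+$. Since $\gamma>0$ and $d>r$, we have $W\in L_a$ and $\|W_h\|_a=Ch^{s\gamma}$. For fixed $\zeta>0$, the $L_a$ norm of $W_h$ on $\{|z|\ge\zeta\}$ is $o(h^{s\gamma})$ as $h\to0$.

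Let $1/\zeta$ be a large integer, and cut each unit cube into cubes of side $\zeta$. Cut those which touch the boundary of the unit cube into cubes of side $h_1$, and the others into cubes of side $h_2$. For large $n$ we can choose
$$
h_1^{-s}\asymp n/\sqrt\zeta,\qquad h_2^{-s}\asymp n\sqrt\zeta,
$$
with constants depending only on $s$. Let $\pi$ act as $\pi_I$ on each resulting cube $I$. Its rank is at most
$$
Cm(\zeta h_1^{-s}+h_2^{-s})\le C\sqrt\zeta\,mn.
$$

If $x$ lies in a cube of the second kind and $y$ in another unit cube, then $|x-y|\ge\zeta$. So by \eqref{taylor} the kernel of $F_\ell-\pi F_\ell$ is bounded in modulus by
$$
CW_{h_1}(x-y)+CW_{h_2}(x-y)\chi_{\{|x-y|\ge\zeta\}}.
$$
Apply Young's inequality from $L_p$ to $L_{\max(p,q)}$, and then H\"older's inequality on $\ell I_1$. We obtain
$$
\|F_\ell-\pi F_\ell\|\le Cm^bn^{-\gamma}\big(\zeta^{\gamma/2}+o(1)\big),\qquad n\to\infty,
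$$
uniformly in $\ell$. It remains to choose $\zeta$ small, and then $n_0$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weyl}]
The first assertion follows from Lemmas \ref{dual} and \ref{volume}. By Theorem \ref{orders}, $0<C^-\le C^+<\infty$.

Suppose that $(p,q)$ is in the basic range. Given $\varepsilon>0$, fix $n\ge n_0$ with $S_n(R_{I_1})\le(C^-+\varepsilon)n^{-\gamma}$. Using the same approximation on every unit cube gives $S_{mn}(R'_\ell)\le m^bS_n(R_{I_1})$. Put $k_\ell=mn+\lfloor\varepsilon mn\rfloor+c_0$. By \eqref{dil} and Lemma \ref{off},
$$
m^\beta S_{k_\ell}(R_{I_1})\le S_{k_\ell-c_0}(R_{\ell I_1})\le m^b(C^-+2\varepsilon)n^{-\gamma}.
$$
That is,
$$
S_{k_\ell}(R_{I_1})\le(C^-+2\varepsilon)(mn)^{-\gamma}.
$$
As $\ell\to\infty$ we have $k_\ell/(mn)\to1+\varepsilon$ and $k_{\ell+1}/k_\ell\to1$. Since widths are nonincreasing, it follows that $C^+\le(1+\varepsilon)^\gamma(C^-+2\varepsilon)$. Letting $\varepsilon\to0$ completes the proof.
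\end{proof}

\end{document}
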